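\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\An}{\mathbb{A}}
\renewcommand{\d}{\partial}

\title{Surface singularities and non-canonical planar contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghiggini, Golla and Plamenevskaya determined when the canonical contact structure on the link of a normal surface singularity is planar. We take up the same question for the other Stein structures on the minimal resolution. For rational singularities with star-shaped graph, we classify the planar contact structures among all fillable ones. The criterion is a pair of inequalities on weights and rotation numbers, and it shows that bad vertices do not prevent planarity. As a consequence, we decide planarity for every contact structure on every small Seifert fibered L-space, which answers a question of these authors. We also prove an obstruction, valid for all fillings, that contains theirs. Finally, we determine the Chern classes of Stein structures with planar boundary on a class of plumbing trees that allows arbitrary genera and any number of bad vertices.
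\end{abstract}

\maketitle

\section{Introduction and background}

Every closed, co-oriented contact 3-manifold is supported by an open book~\cite{Gi}. It is called \emph{planar} if the page can be chosen to have genus zero. Overtwisted structures are planar~\cite{Et}, but for a fillable structure planarity is a strong condition: by Wendl's theorem~\cite{We}, it forces every minimal filling to be a Lefschetz fibration with planar fibers.

Ghiggini, Golla and Plamenevskaya~\cite[Theorem~1.2]{GGP} proved that the canonical contact structure on the link of a normal surface singularity is planar exactly when the minimal resolution is a tree of spheres without bad vertices. This was later extended to multilink open books~\cite{PS,BP}, again for the canonical structure. A link usually carries many other fillable contact structures, which come from other Stein structures on the resolution. On a tree of spheres without bad vertices, the structures given by Legendrian surgery are all planar~\cite{Sc}. In the presence of a bad vertex, only partial obstructions were known. We show that these structures can be planar, and for rational singularities with star-shaped graph we say exactly which ones are.

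Let $\Gamma$ be a plumbing tree and $W_\Gamma$ the plumbed 4-manifold. Each vertex $v$ stands for a closed oriented surface and for its homology class; adjacent vertices have intersection number $1$. We write $w(v)=-v\cdot v$ for the \emph{weight} and $\nu(v)$ for the valence. All weights are assumed to be at least $2$. A vertex is \emph{bad} if $\nu(v)>w(v)$. Given a characteristic class $c\in H^2(W)$ of a 4-manifold $W$, we define the \emph{depth} of $x\in H_2(W)$ to be the integer
\[
m(x)=\tfrac12\bigl(-x\cdot x-|c(x)|\bigr).
\]

Suppose that $\Gamma$ is a star-shaped tree of spheres and that every vertex has positive depth. Stabilize the standard Legendrian diagram of $\Gamma$ until the unknot of $v$ has Thurston--Bennequin invariant $1-w(v)$ and rotation number $c(v)$. Legendrian surgery gives a Stein structure with Chern class $c$, whose boundary we denote by $\xi_c$. An unknot with $i$ positive and $j$ negative stabilizations has depth $1+\min(i,j)$. For the canonical class, every vertex has depth $1$.

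\begin{definition}\label{d:fork}
Leave a vertex $v$ along an edge, and go on as long as the vertices met have weight $2$ and valence at most $2$. Call these vertices $u_1,\dots,u_{s-1}$, where $s\ge1$. Either the walk ends at a leaf $u_{s-1}$, or it reaches one more vertex, the \emph{tip}. These vertices, tip included, form an \emph{arm} $A$ at $v$. The first of them is the \emph{head} of $A$. We put $s(A)=s$ and
\[
\tau(A)=\begin{cases} s+1 & \text{if $A$ has a tip of depth $1$,}\\ s&\text{otherwise.}\end{cases}
\]
A \emph{fork} at $v$ is a pair $(A,d)$, where $A$ is an arm at $v$ and $d$ is the head of another arm at $v$, such that
\[
m(d)\ge\tau(A)\qquad\text{and}\qquad w(d)\ge 2s(A)+1 .
\]
\end{definition}

Our first result covers all rational weighted homogeneous singularities. By Cavallo and Matkovi\v c~\cite{CM}, the structures $\xi_c$ in its statement are all the symplectically fillable contact structures on the link.

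\begin{theorem}\label{t:star}
Let $Y$ be the link of a rational surface singularity whose minimal resolution graph is star-shaped. The contact structure $\xi_c$ on $Y$ is planar if and only if the central vertex is not bad or has a fork.
\end{theorem}

We write $M(e_0;r_1,\dots,r_k)$, with $r_i\in(0,1)$, for the boundary of the star-shaped plumbing with central self-intersection $e_0$ whose legs are the continued fraction expansions of the numbers $-1/r_i$.

\begin{cor}\label{c:small}
Let $M(e_0;r_1,r_2,r_3)$ be an L-space. A contact structure on it is non-planar if and only if $e_0=-2$ and it is isotopic to a structure $\xi_c$ with no fork at the central vertex.
\end{cor}

For $e_0=-2$, the case $r_1,r_2,r_3\ge\frac13$ was treated in~\cite[Corollary~1.6]{GGP}. For quotient singularities the answer is a short list.

\begin{cor}\label{c:quotient}
Consider the links of non-cyclic quotient singularities with central weight $2$. Their planar tight contact structures are exactly the following structures $\xi_c$, where $d$ is the first vertex of the third leg:
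\begin{enumerate}
\item on $M(-2;\frac12,\frac12,r)$ with $r<\frac14$, those with $|c(d)|\le w(d)-4$;
\item on $M(-2;\frac12,\frac13,\frac14)$, those with $c(d)=0$;
\item on $M(-2;\frac12,\frac13,\frac15)$ and $M(-2;\frac12,\frac23,\frac15)$, those with $c(d)=\pm1$.
\end{enumerate}
\end{cor}

In particular, the self-conjugate tight structure on $M(-2;\frac12,\frac12,\frac14)$ is not planar. This case was left open at the end of~\cite[Section~4]{GGP}.

Behind these statements are an obstruction and a construction. The basic form of the obstruction applies to every filling.

\begin{theorem}\label{t:obstruction}
Let $W$ be a minimal symplectic filling of a planar contact manifold, and measure depth with respect to $c_1(W)$.
\begin{enumerate}
\item Every non-zero class in $H_2(W)$ has positive depth.
\item If $B_1,\dots,B_k$ are pairwise orthogonal classes of depth $1$, and $X\cdot B_i\ne0$ for all $i$, then $X\cdot X\le-k$.
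\end{enumerate}
\end{theorem}

By (1), classes of square $-2$ or $-3$ have depth $1$, so (2) contains~\cite[Theorem~1.5]{GGP}. The theorem also implies the non-planarity half of~\cite[Theorem~1.2]{GGP}; see Section~\ref{s:links}.

Call a class $c\in H^2(W_\Gamma)$ \emph{planar} if it is the first Chern class of a Stein structure on $W_\Gamma$ with planar boundary. Call $\Gamma$ \emph{sparse} if the arms at its bad vertices are pairwise disjoint and consist of spheres, and their tips satisfy $w\ge2\nu-1$. Vertices outside these arms may have any genus. Star-shaped trees with spheres on the legs are sparse, and so are trees without bad vertices.

\begin{theorem}\label{t:tree}
Let $\Gamma$ be a sparse tree. A characteristic class $c$ is planar provided that
\begin{enumerate}
\item[(i)] every vertex has positive depth, and
\item[(ii)] every bad vertex $v$ has $\nu(v)-w(v)$ forks, no two of which involve the same arm.
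\end{enumerate}
If $\nu(v)\le w(v)+1$ for all $v$, these conditions are also necessary.
\end{theorem}

So neither half of the condition ``rational with reduced fundamental cycle'' survives for non-canonical structures. Here are three further cases with a complete answer.

\begin{cor}\label{c:more}
Let $\Gamma$ be a plumbing tree, with vertices of arbitrary genus, and let $c$ be characteristic.
\begin{enumerate}
\item If $\Gamma$ has no bad vertices, $c$ is planar if and only if $|c(v)|\le w(v)-2$ for all $v$.
\item If $|c(v)|=w(v)-2$ for all $v$, then $c$ is planar if and only if $\Gamma$ has no bad vertices.
\item Let $\Gamma$ be star-shaped with center $v$ and at most $2w(v)$ legs. Suppose that the legs consist of spheres and that no neighbor of $v$ has weight $2$. Then $c$ is planar if and only if all vertices have positive depth and at most $w(v)$ neighbors of $v$ have depth $1$.
\end{enumerate}
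\end{cor}

For example, $M(-2;\frac13,\frac13,\frac14,\frac14)$ is the link of a non-rational singularity whose minimal resolution has a Stein structure with planar boundary.

Let us compare these results with earlier work. As observed in~\cite{GGP}, the obstructions of Ozsv\'ath--Stipsicz--Szab\'o~\cite{OSS} and Wand~\cite{Wa} vanish on L-spaces, so they say nothing about the links in Theorem~\ref{t:star}. Karakurt~\cite{Ka} applied the first of them to other plumbings. Our obstruction starts from the formulas of~\cite[Section~2]{GGP} and follows the counting argument used there, but it applies to classes that are not represented by symplectic surfaces. On the constructive side, the open books of Etnyre and Ozbagci~\cite{EO} have positive genus when there is a bad vertex, and we know of no earlier planar example in that case. Two related phenomena were known. Li and Wang~\cite{LW} lowered the support genus of certain Legendrian knots by stabilizing with both signs, and Farkas~\cite{Fa} found an unexpectedly small planar open book for a virtually overtwisted structure on $L(7,1)$.

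We do not determine the planar classes of every resolution. We have no complete criterion for graphs with cycles, for trees that are not sparse, or, beyond Corollary~\ref{c:more}, for vertices with $\nu\ge w+2$.

\subsubsection*{Organization:}
Section~\ref{s:depth} gives lower bounds for depth and proves Theorem~\ref{t:obstruction}. The two directions of Theorem~\ref{t:tree} are proved in Sections~\ref{s:obstruction} and~\ref{s:construction}. Theorem~\ref{t:star} and the corollaries are deduced in Section~\ref{s:links}.

\section{Computing depth in a planar Lefschetz fibration}\label{s:depth}

A \emph{planar Lefschetz fibration} will mean a positive Lefschetz fibration over the disk whose fiber $P$ is a disk with holes and whose vanishing cycles $\alpha_1,\dots,\alpha_n$ are homologically non-trivial. Its total space has a Stein structure whose boundary is supported by the induced open book~\cite{AO,LP,Pl}. Conversely, every minimal symplectic filling of a planar contact manifold is deformation equivalent to such a total space~\cite{We,NW}.

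Orient all $\alpha_i$ counterclockwise. By~\cite[Section~2]{GGP}, the total space $W$ and its Chern class $c$ satisfy
\begin{equation}\label{e:ggp}
H_2(W)=\Bigl\{x\in\ZZ^n:\sum x_i[\alpha_i]=0\Bigr\},\qquad x\cdot y=-\sum x_iy_i,\qquad c(x)=\sum x_i .
\end{equation}
We write $e_i$ for the standard basis of $\ZZ^n$. The \emph{support} of $x$ is $\{i:x_i\neq0\}$. A class of square $-2$ has the form $e_i-e_j$ with $[\alpha_i]=[\alpha_j]$. Two orthogonal classes of this form have disjoint supports.

For a boundary component $h$ of $P$, put $x_i^h=-x_i$ if $\alpha_i$ encloses $h$, and $x_i^h=x_i$ otherwise. No curve encloses the outer component. So $x$ lies in $H_2(W)$ if and only if $\sum_ix_i^h$ is independent of $h$, and the common value is then $c(x)$. If $x_i\ne0$, then $x_i^h$ takes both signs as $h$ varies. For $x\in H_2(W)$ and any $h$,
\begin{equation}\label{e:p}
p(x):=\frac{-x\cdot x+c(x)}2=\sum_i\frac{x_i^h(x_i^h+1)}2\ \ge\sum_{i\,:\,x_i^h>0}|x_i| .
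\end{equation}
Since $m(x)=\min\{p(x),p(-x)\}$, we obtain the following bound.

\begin{lemma}\label{l:flip}
Let $x\in H_2(W)$, and let $S$ be a set of indices. If there are $h,h'$ with $x_i^h>0>x_i^{h'}$ for all $i\in S$, then $m(x)\ge\sum_{i\in S}|x_i|$. This applies in particular when the curves $\alpha_i$, $i\in S$, are homologous and the coefficients $x_i$, $i\in S$, are all positive or all negative.\qed
\end{lemma}

An orthogonal class of depth $1$ improves the bound by one.

\begin{lemma}\label{l:plusone}
Let $a,d\in H_2(W)$ satisfy $a\cdot d=0$ and $m(a)=1$. Let $S$ index a family of homologous vanishing cycles on which $d$ is a non-zero constant. If the support of $a$ meets $S$ in exactly one index, then $m(d)\ge|S|+1$.
\end{lemma}

\begin{proof}
After changing the sign of $a$, we may assume $p(a)=1$. By~\eqref{e:p}, for each $h$ at most one of the numbers $a_l^h$ is positive.

Let $i$ be the common index. Since $a\cdot d=0$, there is an index $j$ such that $a_jd_j$ and $a_id_i$ have opposite signs. Necessarily $j\notin S$. Choose $h$ with $a_i^h>0$ and $h'$ with $a_j^{h'}>0$. Then $a_j^h<0$ and $a_i^{h'}<0$. The products $a_l^hd_l^h=a_ld_l$ do not depend on $h$. Hence $d_i^h$ and $d_j^h$ have the same sign, and $d_i^{h'}$ and $d_j^{h'}$ have the other sign. All indices of $S$ behave like $i$, so Lemma~\ref{l:flip} applies to $d$ and $S\cup\{j\}$.
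\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:obstruction}]
We may assume that $W$ is a planar Lefschetz fibration. Part (1) is Lemma~\ref{l:flip} with $|S|=1$. By Lemma~\ref{l:plusone} with $|S|=1$, the classes $B_i$ have pairwise disjoint supports. The support of $X$ meets each of them, so $X\cdot X\le-k$.
\end{proof}

\section{The homological obstruction}\label{s:obstruction}

We begin with the case left open in~\cite{GGP}, which explains the second inequality in Definition~\ref{d:fork}.

\begin{example}
Suppose that the plumbing bounded by $M(-2;\frac12,\frac12,\frac14)$ is a planar Lefschetz fibration. Up to sign, its three vertices of weight $2$ are $e_1-e_2$, $e_2-e_3$ and $e_3-e_4$. Up to symmetry, the fourth vertex is then $\pm(e_1+e_2)\pm e_5\pm e_6$. This is a lattice embedding, but it gives $2[\alpha_1]=\pm[\alpha_5]\pm[\alpha_6]$. Winding numbers around holes are $0$ or $1$, so $[\alpha_5]=[\alpha_6]=[\alpha_1]$. Six homologous vanishing cycles force $b_2\ge5$, whereas $b_2=4$.
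\end{example}

In the rest of this section $c$ is a planar class on a plumbing tree $\Gamma$, and we use the description~\eqref{e:ggp} of $H_2(W_\Gamma)$. The next statement does not require $\Gamma$ to be sparse.

\begin{prop}\label{p:weak}
At every bad vertex $v$ there are an arm $A$ and a head $d$ of another arm such that $m(d)\ge\max\{\tau(A),2\}$. If $(A,d)$ is not a fork, then $s(A)\ge2$, and there is a class $x$ with $x\cdot x=x\cdot d=-2$.
\end{prop}

\begin{proof}
To each arm $A$ at $v$ we assign a set of indices $S_A$. If $s(A)=1$, it is the support of the head. If $s=s(A)\ge2$, then after relabeling we have $u_l=\pm(e_l-e_{l+1})$ for $1\le l<s$, with $\alpha_1,\dots,\alpha_s$ homologous, and we take $S_A=\{1,\dots,s\}$.

Each $S_A$ meets the support of $v$, which has at most $w(v)<\nu(v)$ elements. So $S_A\cap S_{A'}\ne\emptyset$ for two distinct arms. Orthogonal classes of square $-2$ have disjoint supports, so we may assume $s(A')=1$. Let $d$ be the head of $A'$, and write $s=s(A)$ and $S=S_A$.

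Suppose $s=1$. The two heads are orthogonal and their supports meet. By Lemma~\ref{l:plusone}, one of them has depth at least $2$. Exchanging the arms if necessary, we get $m(d)\ge2$ and $w(d)\ge4$, so $(A,d)$ is a fork.

Suppose $s\ge2$. Since $d$ is orthogonal to $u_1,\dots,u_{s-1}$, it is constant on $S$, and the constant is not zero. Lemma~\ref{l:flip} gives $m(d)\ge s$. Now assume that $A$ has a tip $a$ of depth $1$. Its coefficients on $S$ have the form $(t,\dots,t,t\pm1)$. They do not all vanish, and no two have opposite signs. By Lemma~\ref{l:flip}, exactly one of them is non-zero. Lemma~\ref{l:plusone} then gives $m(d)\ge s+1$. This proves the first assertion.

If $(A,d)$ is not a fork, then $2s\ge w(d)\ge2m(d)\ge2s$, so $p(d)=p(-d)=s$. The constant value of $d$ on $S$ is $\pm1$ by Lemma~\ref{l:flip}, so the support of $d$ contains an index $j\notin S$. Fix $i\in S$. For any $h$, apply~\eqref{e:p} to whichever of $\pm d^h$ is positive on $S$. The indices in $S$ already contribute $s$, so the contribution of $j$ vanishes. This means that $d_j^h=-d_i^h$. Hence $x=d_ie_i+d_je_j$ lies in $H_2(W_\Gamma)$, and $x\cdot x=x\cdot d=-2$.
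\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t:tree}]
Condition (i) follows from Theorem~\ref{t:obstruction}. For (ii), choose a pair $(A,d)$ as in Proposition~\ref{p:weak} at every bad vertex. We show that all these pairs are forks.

We first write the intersection form as a sum of squares. For $x=\sum n_yy$, summed over the vertices,
\begin{equation}\label{e:laplace}
-x\cdot x=\sum_{\text{edges }yz}(n_y-n_z)^2+\sum_y\bigl(w(y)-\nu(y)\bigr)n_y^2 .
\end{equation}
The only negative terms are one $-n_v^2$ for each bad vertex $v$. If $z_1,\dots,z_{r-1}$ are the vertices of an arm at $v$, then $w(z_{r-1})>\nu(z_{r-1})$ by sparseness. So~\eqref{e:laplace} contains the squares of the $r$ linear forms
\begin{equation}\label{e:forms}
n_v-n_{z_1},\quad n_{z_1}-n_{z_2},\quad\dots,\quad n_{z_{r-2}}-n_{z_{r-1}},\quad n_{z_{r-1}},
\end{equation}
whose sum is $n_v$. Call these forms $f_1,\dots,f_r$ for the chosen arm $A$; here $r\le s+1$, where $s=s(A)$. The vertex $d$ has weight at least $\max\{2s,4\}$, so it is the tip of its own arm. Sparseness gives $w(d)-\nu(d)\ge(w(d)-1)/2$, and hence
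\begin{equation}\label{e:spare}
w(d)-\nu(d)\ge s\ge r-1 .
\end{equation}
We can therefore substitute in~\eqref{e:laplace} the identity
\[
\sum_{l=1}^rf_l^2+(n_v-n_d)^2+(r-1)n_d^2-n_v^2=\sum_{l=1}^r(f_l-n_d)^2 .
\]
Different bad vertices use different terms, since their arms are disjoint. The result is an expression $-x\cdot x=\sum_ff(x)^2$ with integral linear forms $f$.

Now suppose that the pair $(A,d)$ at $v$ is not a fork, and let $x$ be the class given by Proposition~\ref{p:weak}. Then $\sum_f f(x)\bigl(f(x)-f(d)\bigr)=0$. Every $f(d)$ is $0$ or $\pm1$, so every summand is non-negative. Thus $f(x)\in\{0,f(d)\}$ for all $f$, and exactly two forms are non-zero on $x$.

There is a third arm at $v$, because $\nu(v)\ge3$. Its forms~\eqref{e:forms} vanish on $d$, hence on $x$, so $n_v=0$. The $r$ forms $f_l-n_d$ take values in $\{0,-1\}$ on $x$, and these values add up to $-rn_d$. So $n_d\in\{0,1\}$, and all the values equal $-n_d$.

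If $n_d=1$, these $r$ forms and the remaining copies of $n_d$ are non-zero on $x$. By~\eqref{e:spare}, there are $w(d)-\nu(d)+1\ge s+1\ge3$ of them, a contradiction. If $n_d=0$, the two non-zero forms belong to two edges at $d$. Then $x$ has non-zero parts on two components of $\Gamma\setminus\{d\}$. The parts on different components are orthogonal, and each non-zero part has square at most $-2$ by Theorem~\ref{t:obstruction}. This contradicts $x\cdot x=-2$.
\end{proof}

\section{Planar Lefschetz fibrations with prescribed Chern class}\label{s:construction}

We cut $W_\Gamma$ into pieces, put a planar Lefschetz fibration on each piece, and glue. Away from the forks, the decomposition is the one underlying the construction of Gay and Mark~\cite{GM}, but the fibrations on the pieces are different.

\subsection*{Blocks and gluing}
A \emph{block} is a compact oriented 4-manifold with a framed link in its boundary. The components of the link are its \emph{ports}. To glue two blocks along ports, we identify tubular neighborhoods of the ports by an orientation-reversing map that matches the framings. A \emph{planar structure} on a block is a planar Lefschetz fibration for which, after an isotopy, the ports are homologically non-trivial simple closed curves on distinct pages, with the page framing. Reversing the orientations of both fiber and base gives the \emph{conjugate} structure.

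A null-homologous collection of oriented simple closed curves in $P$ has a \emph{rotation number}: the number of counterclockwise curves minus the number of clockwise ones. It equals the total winding number with respect to any trivialization of $TP$. So it does not depend on the oriented embedding of $P$ in the plane, and it is unchanged when $P$ is enlarged. It changes sign under conjugation. By~\eqref{e:ggp}, the Chern class evaluates on a homology class as the rotation number of the corresponding vanishing cycles.

\begin{lemma}\label{l:glue}
If two blocks with planar structures are glued along one port of each, the result has a planar structure. Its fiber contains both fibers, and its vanishing cycles and ports are the given vanishing cycles and the remaining ports.
\end{lemma}

\begin{proof}
Let the blocks be $W_i\to D_i$, with fibers $P_i$ and chosen ports $K_i$, for $i=1,2$. The surface $P_i$ is obtained from an annular neighborhood of $K_i$ by attaching 1-handles side by side. Identify the two annuli with one annulus $\An$, preserving orientations and matching $K_1$ with $K_2$ in the direction prescribed by the gluing. On each component of $\d\An$, place the feet of the handles of $P_1$ and of $P_2$ in disjoint arcs. Then $P=P_1\cup_\An P_2$ is planar, and $H_1(P_i)\to H_1(P)$ is injective.

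Enlarge both fibers to $P$, and glue the two fibrations over a boundary arc $J$ of the bases, chosen around the pages of the $K_i$. The total space consists of $W_1\cup_{\An\times J}W_2$, of a piece $H\times D_1$ for each handle $H$ of $P_2$, and of a piece $H\times D_2$ for each handle $H$ of $P_1$. The piece $H\times D_i$ is a 4-ball attached along $(\text{feet of }H)\times D_i\cup H\times J$. This is a 3-ball disjoint from the remaining ports, so these pieces do not change the block.
\end{proof}

A \emph{vertex block} is a product $F\times D^2$, where $F$ is a connected oriented surface. Its ports are the components of $\d F\times\{0\}$, with the product framing.

\begin{lemma}\label{l:vertex}
Let $F$ have any genus and $w\ge2$ boundary components. If $r\equiv w\pmod2$ and $|r|\le w-2$, then $F\times D^2$ has a planar structure in which $\d F$ has rotation number $r$.
\end{lemma}

\begin{proof}
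For an annulus, use the product fibration. For a pair of pants, the product fibration and its conjugate give $r=-1$ and $r=1$.

Next let $F$ be a torus with two holes. Take two disjoint, non-nested annuli $\An_0,\An_1$ in the plane, and join their outer boundaries by two disjoint bands $b_0,b_1$. Call the resulting planar surface $P$. In $\d(P\times[0,1])$, the two pairs of pants $(\An_0\cup\An_1\cup b_i)\times\{i\}$ and the two vertical tubes over the inner boundaries of the annuli form a copy of $F$. Keeping $F$ fixed, shrink $P\times[0,1]$ to
\[
N=(\An_0\cup\An_1)\times[0,1]\ \cup\ b_0\times[0,\tfrac13]\ \cup\ b_1\times[\tfrac23,1].
\]
Then $N$ is a collar $F\times[0,1]$: a radial section of $\An_i\times[0,1]$ is a square with three sides on $F$, and each thickened band is a collar of a band of $F$. Multiplying by an interval identifies $P\times D^2$ with $F\times D^2$. The two ports become curves on two pages, with the page framing, and each of them encloses the holes of both annuli. Here $r=0$.

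Any other $F$ is obtained by gluing $w-2$ pairs of pants and some two-holed tori in a row. Apply Lemma~\ref{l:glue}; rotation numbers add.
\end{proof}

Let $C_s$ be the block with annular fiber and $s$ vanishing cycles $\alpha_1,\dots,\alpha_s$, whose two ports $\lambda,\lambda'$ are copies of the core. The block $C_1$ is $D^2\times D^2$. Its ports form a Hopf link with framings $-1$, and they bound the two coordinate disks. So if copies of $C_1$ are glued to all ports of a vertex block, the result is a disk bundle over a closed surface, and the copies of $C_1$ are neighborhoods of fibers. The class of the surface is the combination $\d F$ of their vanishing cycles. If two vertex blocks share a copy of $C_1$, their disk bundles are plumbed there.

Since $C_s$ is a row of $s$ copies of $C_1$, it is a linear plumbing of $s-1$ spheres of weight $2$, with classes $\pm(\alpha_l-\alpha_{l+1})$. For $s\ge2$, its ports bound fibers of the first and last spheres. For any $s$, the ports are isotopic to the two binding components, so their complement in $\d C_s$ is a thickened torus. Let $\mu$ and $\ell$ be the positive meridian and the page longitude of $\lambda'$. In the homology of this thickened torus,
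\begin{equation}\label{e:meridian}
[\text{meridian of }\lambda]=\pm(\mu+s\ell).
\end{equation}
Indeed, for $s=1$ this meridian is the Seifert longitude of $\lambda'$, which is $\mu+\ell$. Each further vanishing cycle acts by the same Dehn twist along $\ell$.

Finally, a \emph{cap of size $q\ge1$} on a port is a genus zero vertex block with $q+1$ ports, glued to the given port, together with copies of $C_1$ on its other $q$ ports. Smoothly, a cap is a 2-handle attached along the port, and the copies of $C_1$ are neighborhoods of $q$ cocores. In handle diagrams we record these cocores as small meridional disks of the port, pushed into the interior.

\subsection*{The block of a fork}
Fix $s\ge1$, and give the annulus $\An=S^1\times[0,1]$ coordinates $(\theta,\rho)$. We draw it in the plane with $\theta$ increasing counterclockwise and $\rho$ increasing outwards. Attach 1-handles $H_1,\dots,H_k$ to the circle $\rho=1$, with feet at the angles $\theta_1<\theta_1'<\dots<\theta_k<\theta_k'$. The resulting planar surface $P$ contains the following counterclockwise curves.
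\begin{itemize}
\item The curve $\alpha$ is the core of $\An$, and $\beta$ is parallel to the outer boundary of $P$.
\item The curve $\gamma_j$ is the union of the core of $H_j$ and an arc $b_j\subset\An$ along which $\theta$ increases from $\theta_j'$ to $\theta_j+2\pi$.
\item The curve $\delta_j$ runs over $H_1,\dots,H_j$ in turn, following the circle $\rho=1$ between consecutive handles. It returns by an arc in $\An$ along which $\theta$ decreases from $\theta_j'$ to $\theta_1$.
\end{itemize}
The curves $\gamma_1,\dots,\gamma_k,\delta_k$ are those of the generalized lantern relation~\cite{PV}, which we will not use. In $H_1(P)$ we have
\begin{equation}\label{e:relations}
[\delta_j]=[\gamma_1]+\dots+[\gamma_j]-j[\alpha],\qquad[\beta]=[\delta_k]+[\alpha].
\end{equation}

We need three models. Each has a curve $K$, and the last two also have a curve $L$, disjoint from $K$.
\[
\begin{array}{c|c|c|c|c|c}
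\text{model}&k&K&L&\text{class }D&\text{class }B\\ \hline
\mathrm{I}&s&\delta_s&&K+\sum_{l=1}^s\alpha_l-\sum_{j=1}^s\gamma_j&\\[2pt]
\mathrm{II}&s+1&\delta_s&\delta_{s+1}&K+\sum_{l=1}^s\alpha_l-\sum_{j=1}^s\gamma_j&L-K+\alpha_s-\gamma_{s+1}\\[2pt]
\mathrm{III}&s+1&\beta&\delta_{s+1}&K+\sum_{l=1}^s\alpha_l-\sum_{j=1}^{s+1}\gamma_j&L-K+\alpha_s
\end{array}
\]
The combinations $D$ and $B$ are null-homologous in $P$ by~\eqref{e:relations}.

Enlarge the fiber of $C_s$ from $\An$ to $P$. Choose an arc $I$ in the boundary of the base that avoids the pages of $\lambda$ and of the $\alpha_l$, and let $t$ be a coordinate on $I$. The direction of $t$ will be fixed in the next proof. Place $\gamma_j$ on the page $t_j$ and $K$ on the page $t_*$, where $t_1<\dots<t_k<t_*$. Place $L$ on a page just above $t_*$. We add $K$ as a vanishing cycle, and we take $\lambda$, the $\gamma_j$ and $L$ as ports. This is the \emph{fork block}, and it comes with a planar structure. Every port other than $\lambda$ occurs in exactly one of $D$ and $B$.

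\begin{prop}\label{p:fork}
Cap all ports of the fork block except $\lambda$. For a suitable direction of $t$, the result is obtained from $C_s$ by attaching a 2-handle along a meridian of $\lambda$ and, in models II and III, a second 2-handle along $\lambda'$. The cocores of the caps on the ports in $D$ and $B$ become cocores of the first and second handle, respectively.
\end{prop}

\begin{proof}
We view the manifold as $C_s$ with $k$ 1-handles, and with 2-handles along $K$, $L$ and the $\gamma_j$. The solid torus $V=\An\times I\subset\d C_s$ is a tubular neighborhood of $\lambda'$. We cancel the 1-handles and identify the link that remains in $V$.

\emph{Step 1: sliding $L$ over $K$.} This step is absent in model I. In model II, let $\eta$ be the counterclockwise curve around the hole under $H_{s+1}$. Let $\sigma$ be a short arc near $\rho=1$ that joins $K$ at $\theta_s'$ to $\eta$ at $\theta_{s+1}$. In model III, let $\eta=-\alpha$, and let $\sigma$ be a radial arc from $\eta$ to $K$ at an angle slightly larger than $\theta'_{s+1}$. In both cases $L$, moved to the page $t_*$, is the oriented band sum along $\sigma$ of $\eta$ and a page push-off of $K$.

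The framing curve of $K$ can be taken to agree with this push-off, except near $\sigma$, where it makes one left-handed turn around $K$. Slide $L$ over $K$ so as to remove the part where they agree. The new attaching circle $L'$ is obtained by pulling $\eta$ along $\sigma$ up to $K$ and inserting a left-handed full twist between the two strands. We call this twist the \emph{clasp}. Its two strands are oppositely oriented.

\emph{Step 2: cancelling the 1-handles.} Over $H_j$ there now run only $\gamma_j$ and one other strand, which lies at height $t_*$. Slide this strand over $\gamma_j$ along the vertical band between them, and cancel $\gamma_j$ against $H_j$. The strand is replaced by three arcs: a vertical segment on the wall $\rho=1$ from $(\theta_j,t_*)$ down to $(\theta_j,t_j)$; the arc $b_j\times\{t_j\}$, traversed backwards; and a vertical segment on the wall from $(\theta_j',t_j)$ up to $(\theta_j',t_*)$. The framing of $\gamma_j$ affects only the framing of the new curve, and meridional disks of $\gamma_j$ become meridional disks of that curve. We keep the names $K$ and $L'$ for the resulting knots in $V$.

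\emph{Step 3: the diagram.} Suppose that $K$ ran over $H_1,\dots,H_n$; so $n=s$ in models I and II, and $n=s+1$ in model III. For $j<n$, the part of $K$ between $b_j$ and $b_{j+1}$ lies on the wall. Straighten it, within the wall, to the segment from $(\theta_j',t_j)$ to $(\theta_{j+1},t_{j+1})$. Now project along $\rho$ to the cylinder $S^1\times I$, looking from outside.

Ignore the clasp for a moment. The knot $K$ is the union of two arcs. The first arc, $R$, starts at $(\theta_1,t_1)$ and runs through $b_1,\dots,b_n$ and the straightened segments. It then climbs the vertical segment $U$ at the angle $\theta_n'$ and continues at height $t_*$ to $(\theta_1,t_*)$. Height never decreases along $R$, and each horizontal piece is shorter than a full circle, so the projection of $R$ is embedded. The second arc, $Z$, is the vertical segment at the angle $\theta_1$. It lies on the wall, so it passes over everything.

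The projection of $\eta$ is an embedded circle around the cylinder. In model II it consists of $b_{s+1}$ and a bump over $[\theta_{s+1},\theta_{s+1}']$. In model III we lower $\eta$ to a horizontal circle slightly below $t_*$. In both cases it crosses $K$ exactly twice, once under $U$ and once under $Z$.

The clasp is adjacent to the crossing with $U$. In model II, we see this by moving it down the strip between $U$ and the vertical segment of $\eta$ at $\theta_{s+1}$; at the bottom of that strip, $\eta$ turns and passes under $U$. In model III, $K$ turns at the top of $U$ and runs beside $\eta$ into the clasp. So this crossing and the clasp form three consecutive crossings between the same two strands. For one of the two possible handednesses of the clasp in the coordinates $(\theta,\rho,t)$, a second Reidemeister move leaves a single crossing, opposite to the original one. Reversing $t$ reverses the orientation defined by these coordinates. We can therefore choose the direction of $t$ so that this is what the left-handed clasp does.

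With this choice, $L'$ passes over $R$ and under $Z$. Push $R$, $L'$ and $Z$ into the cylinders $\rho=\frac14$, $\frac12$ and $\frac34$, joining the ends of $R$ and $Z$ by radial segments. Then $K$ lies on the boundary of the solid torus $S^1\times[\frac14,\frac34]\times[t_1,t_*]$ and crosses its outer face exactly once. After its bump is flattened, $L'$ is the core of this solid torus, which is $\lambda'$. The description of $K$ also holds in model I.

\emph{Step 4: the slope.} By~\eqref{e:relations}, $K$ and $L'$ are homologous in $V$ to $-s\alpha$ and $-\alpha$. Orient $\lambda'$ as $-\alpha$. Then $K$ has class $\epsilon\mu+s\ell$ on the torus, with $\epsilon=\pm1$. In model I, we choose the direction of $t$ so that $\epsilon=1$. In models II and III, embed $V$ in $S^3$ so that $\ell$ is the Seifert longitude; then $\epsilon=\operatorname{lk}(K,L')$. Without the clasp this linking number would vanish, since $\eta$ passes under $K$ at both crossings. A left-handed full twist on oppositely oriented strands adds $1$. So $\epsilon=1$ in all cases. By~\eqref{e:meridian}, $K$ is isotopic to a meridian of $\lambda$ in the complement of $\lambda\cup\lambda'$.
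\end{proof}

Now glue $\lambda$ to a port of the vertex block of $v$. A meridian of $\lambda$ then bounds a fiber over $v$. So the capped fork block adds \emph{two} arms to the plumbing through a single port. One is a sphere $d$, given by the first handle. The other is the chain $u_1,\dots,u_{s-1}$ of $C_s$, followed in models II and III by a sphere $a$, given by the second handle.

To find the classes of $d$ and $a$, read each port in $D$ and $B$ as the core of its cap. The handle slides above show that $d$ and $a$ agree with $D$ and $B$ modulo the classes $u_l$. Both $d$ and $D$ are orthogonal to all $u_l$, so $d=D$. The coefficients of $\alpha_1,\dots,\alpha_s$ in $a$ have the form $(b,\dots,b,b\pm1)$ and add up to $1$. Hence one of them is $1$ and the others vanish, and $a=B$ up to relabeling the $\alpha_l$.

If all caps have size $1$, then~\eqref{e:ggp} gives the following pairs $(w_0,c_0)$ of weight and Chern number.
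\begin{equation}\label{e:table}
\begin{array}{c|ccc}
&\mathrm{I}&\mathrm{II}&\mathrm{III}\\ \hline
d&(2s+1,\pm1)&(2s+1,\pm1)&(2s+2,0)\\
a&&(4,0)&(3,\pm1)
\end{array}
\end{equation}
Each column has only one sign, and both values occur by conjugation. Now give one cap in $D$, or one cap in $B$, an arbitrary size $q$. This raises the weight of that sphere by $q-1$. By Lemma~\ref{l:vertex}, it changes the Chern number by any prescribed $r\equiv q-1\pmod 2$ with $|r|\le q-1$. Independently for $d$ and $a$, we therefore obtain every pair $(w,c)$ with $c\equiv w\pmod2$ and $|c-c_0|\le w-w_0$. In terms of depth:
\begin{equation}\label{e:range}
\begin{array}{l}
(w_0,c_0)=(2j,0)\text{ gives all pairs with }m\ge j;\\[2pt]
(w_0,c_0)=(2j+1,\pm1)\text{ gives all pairs with }m\ge j\text{ and }w\ge2j+1.
\end{array}
\end{equation}
The caps contain $w(d)-s-1$ copies of $C_1$ around fibers of $d$, and $w(a)-2$ copies around fibers of $a$.

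\begin{proof}[Proof of sufficiency in Theorem~\ref{t:tree}]
For each of the given forks $(A,d)$, take a fork block with $s=s(A)$. Use model I if $A$ has no tip, model II if its tip $a$ has depth at least $2$, and model III if its tip has depth $1$. By sparseness, a tip has weight at least $3$. By~\eqref{e:table}, \eqref{e:range} and the definition of a fork, we can choose caps that give $d$ and $a$ their weights and their Chern numbers, with either sign.

Since $w(d)\ge3$, the vertex $d$ is the tip of its arm. Sparseness gives
\[
w(d)-s-1\ge\tfrac12\bigl(w(d)-1\bigr)\ge\nu(d)-1,\qquad w(a)-2\ge\nu(a)-1 .
\]
So the caps contain enough copies of $C_1$ for the remaining edges at $d$ and $a$.

For every vertex $y$ that lies in no arm of these forks, take a vertex block of the genus of $y$ with $w(y)$ ports. Glue each fork block to a port of its bad vertex. Represent every remaining edge by a copy of $C_1$ shared by its two ends, and glue a copy of $C_1$ to every unused port of a vertex block. A bad vertex $v$ with $e=\nu(v)-w(v)$ forks needs $e+(\nu(v)-2e)=w(v)$ ports, so there are enough. By Proposition~\ref{p:fork}, the result is $W_\Gamma$.

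Since $\Gamma$ is a tree, we can orient the surfaces so that all intersections are positive. With these orientations fixed, choose the planar structures on the vertex blocks, fork blocks and caps so that each vertex $y$ receives the Chern number $c(y)$. For the vertex blocks this is possible by (i) and Lemma~\ref{l:vertex}. These choices do not change the underlying smooth blocks. The blocks are glued in the pattern of a tree, so Lemma~\ref{l:glue} yields a planar Lefschetz fibration on $W_\Gamma$. Its Chern class agrees with $c$ on all vertices. As $H_1(W_\Gamma)$ is torsion-free, it equals $c$.
\end{proof}

\begin{example}
Model III with $s=1$ gives an open book on $M(-2;\frac12,\frac13,\frac14)$ whose page is a sphere with four holes. The monodromy consists of three positive twists along $\alpha$ and one along each of $\beta,\gamma_1,\gamma_2,\delta_2$. The last three occur in the cyclic order opposite to that of the lantern relation.
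\end{example}

\section{Links of normal surface singularities}\label{s:links}

We first explain how Theorem~\ref{t:obstruction} implies the non-planarity half of~\cite[Theorem~1.2]{GGP}. After a deformation, the minimal resolution is a Stein filling of the canonical contact structure~\cite{BO}, with Chern class $-K$, where $K$ now denotes the canonical class. Suppose that the boundary is planar. Part (1) gives $Z\cdot Z+K\cdot Z\le-2$ for every non-zero effective exceptional cycle $Z$. This is Artin's criterion $p_a(Z)\le0$ for rationality~\cite{Ar}, so the exceptional divisor is a tree of smooth rational curves. They all have depth $1$ by adjunction, and part (2) excludes bad vertices.

To pass from Chern classes to contact structures, we use the following results. Let $\Gamma$ be a star-shaped tree of spheres with all weights at least $2$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is negative definite, every symplectically fillable contact structure on $\d W_\Gamma$ is isotopic to some $\xi_c$ (Cavallo--Matkovi\v c~\cite[Theorem~1.1]{CM}, building on~\cite{Gh,Ma}).
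\item[(b)] If $\d W_\Gamma=M(-2;r_1,r_2,r_3)$ is an L-space, every tight contact structure on it is isotopic to some $\xi_c$ (Ghiggini~\cite{Gh}).
\item[(c)] Two Stein structures on the same 4-manifold that induce isotopic contact structures have the same first Chern class (Lisca--Mati\'c~\cite{LM}).
\end{enumerate}

\begin{lemma}\label{l:identify}
In the situation of \textup{(a)} or \textup{(b)}, the contact structure $\xi_c$ is planar if and only if the class $c$ is planar.
\end{lemma}

\begin{proof}
If $\xi_c$ is planar, so is $c$, by definition. Conversely, let $J$ be a Stein structure on $W_\Gamma$ with $c_1(J)=c$ and planar boundary. By (a) or (b), this boundary is isotopic to some $\xi_{c'}$. By (c), $c'=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:star}]
The graph is a negative definite star-shaped tree of spheres with weights at least $2$. It is sparse, and only the center $v$ can be bad. Let $Z$ be the sum of all vertices. Then $p_a(Z+v)=Z\cdot v-1=\nu(v)-w(v)-1$, so rationality gives $\nu(v)\le w(v)+1$. Now apply Theorem~\ref{t:tree} and Lemma~\ref{l:identify}.
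\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:small}]
Overtwisted structures are planar~\cite{Et}. All contact structures on these L-spaces are planar if $e_0\le-3$~\cite{Sc} or $e_0\ge-1$~\cite{LS}. If $e_0=-2$, the graph is sparse and its center has $\nu=w+1$. Apply (b), Theorem~\ref{t:tree} and Lemma~\ref{l:identify}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:quotient}]
These links are the L-spaces $M(-2;\frac12,r_2,r_3)$ with denominators $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Every fork involves a head of depth at least $2$, hence of weight at least $4$. Only the head $d$ of the third leg can qualify. Outside the family $(2,2,n)$, this requires $r_3=\frac14$ or $r_3=\frac15$.

A leg with $r_i=\frac12$ is an arm with $s=2$ and no tip. It forms a fork with $d$ exactly when $m(d)\ge2$ and $w(d)\ge5$. This gives cases (1) and (3). If $w(d)=4$, the other arm of the fork must have $s=1$, so $r_2=\frac13$. There is then a fork exactly when $m(d)=2$, which is case (2).
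\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:more}]
In all three parts, necessity follows from Theorem~\ref{t:obstruction}, since the neighbors of a vertex in a tree are pairwise orthogonal. A tree without bad vertices is sparse, so Theorem~\ref{t:tree} gives sufficiency in (1) and (2).

In (3), we may assume that $e=\nu(v)-w(v)$ is positive. Every arm at $v$ has $s=1$, and at least $e$ heads have depth at least $2$. Choose $e$ of these. There remain $w(v)\ge e$ other arms, so we can pair the chosen heads with distinct ones among them. Each pair is a fork, and Theorem~\ref{t:tree} applies.
\end{proof}

\end{document}
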